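\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SOL}{\operatorname{SOL}(\mathcal{Q},\mathbf{f})}

\title{\textbf{Equilibrium Selection in Monotone Games:\\ A Short Convergence Proof}}
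\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone game may have many Nash equilibria. Scutari, Facchinei, Pang, and Palomar proposed a proximal-Tikhonov algorithm that lets the players select among them. Their equilibrium selection theorem asserts that the iterates are bounded and that every limit point minimizes a prescribed convex function over the equilibrium set. In this paper we give a short proof of that theorem. One compactness argument shows that a step of the algorithm maps a neighborhood of the optimal set strictly into itself. Since the step is nonexpansive, this local fact becomes a global inequality, from which boundedness and convergence follow together. The proof needs no case analysis of the trajectory, and it allows both the strategy sets and the equilibrium set to be unbounded. It also covers inexact steps.
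\end{abstract}

\section{Introduction and Motivation}\label{sec:intro}

Resource allocation among selfish users is often modeled as a Nash Equilibrium Problem (NEP). Each of $I$ players chooses a vector $\bx_i\in\cQ_i$ and pays a cost $f_i(\bx_i,\bx_{-i})$, which also depends on the choices $\bx_{-i}$ of the others. We write $\cQ\triangleq\prod_i\cQ_i\subseteq\R^m$ and $\mathbf f\triangleq(f_i)_{i=1}^I$, and denote the game by $\cG=\langle\cQ,\mathbf f\rangle$. A profile $\bx\in\cQ$ is a Nash Equilibrium (NE) if each $\bx_i$ minimizes $f_i(\cdot,\bx_{-i})$ over $\cQ_i$. The set of all NEs is denoted by $\SOL$.

Different equilibria can perform very differently. Given a convex merit function $\phi$, one is thus led to the \emph{equilibrium selection problem}
\begin{equation}\label{eq:selection}
\begin{array}{ll}
\underset{\bx}{\text{minimize}} & \phi(\bx)\\[3pt]
\text{subject to} & \bx\in\SOL .
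\end{array}
\end{equation}
Scutari, Facchinei, Pang, and Palomar \cite{SFPP} approach \eqref{eq:selection} through a sequence of regularized games, in which each cost is augmented by a proximal term and by a slowly vanishing multiple of $\phi$. The convergence of this scheme for monotone games \cite[Th.~21]{SFPP} is the main theorem of their paper, and it is the result we reprove. Its difficulty is that the iterates are not equilibria of $\cG$. The function $\phi$ can therefore fall below its optimal value along them, and their distance to the optimal set can increase.

\subsection{Literature review}

One line of work starts with Cabot's proximal method with a slowly vanishing term \cite{Cabot}, for problems whose lower level is a convex minimization. Explicit methods for such problems were given by Solodov \cite{Solodov} and by Latafat, Themelis, Villa, and Patrinos \cite{LTVP}; the latter assume that the merit function is bounded below on the lower-level domain. Facchinei, Pang, Scutari, and Lampariello \cite{FPSL} allow the lower level to be a monotone Variational Inequality (VI). The proof in \cite[App.~E]{SFPP} belongs to this line. It derives a recursion for the squared distance to the optimal set and defines two index sets from the signs of terms in that recursion. It then treats three cases, according to which of these sets are infinite. In each case it must bound the relevant iterates, show that the steps vanish, and identify the limit points.

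Another line is the hybrid steepest descent method. Ogura and Yamada \cite{OY} minimize a convex function over the bounded fixed-point set of a nonexpansive map in finite dimension. Yamada and Ogura \cite{YO} treat quasi-shrinking maps, which uniformly reduce the distance to their fixed-point set away from that set. Benenati, Ananduta, and Grammatico \cite{BAG} apply this theory to equilibrium selection with compact strategy sets, proving boundedness of the iterates separately. More recently, Bo\c{t}, Chenchene, and Hulett \cite{BCH} obtained convergence of the iterates, with rates, for a regularized extragradient method under an additional summability condition on the lower-level operator.

\subsection{Main contributions}

Let $d$ be the distance to the solution set of \eqref{eq:selection}, and let $\bT_\eps$ be one step of the algorithm with weight $\eps$ on $\phi$.
\begin{enumerate}
\item We show that for each $r>0$ there is a $c>0$ such that
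\[
d(\bT_\eps(\by))\le\max\{d(\by),r\}-c\,\eps
\qquad\text{for all }\by\in\R^m\text{ and }0<\eps\le c .
\]
This is a property of the map $\bT_\eps$, with no reference to a trajectory. By nonexpansiveness it need only be checked on the compact set $\{d\le r\}$, so no a priori bound on the iterates is required.
\item We deduce \cite[Th.~21]{SFPP} in a few lines, under a subset of its hypotheses. The same lines prove convergence when the regularized games are solved inexactly.
\end{enumerate}

Several ingredients are borrowed. The two estimates in Lemma~\ref{lem:basic} are standard for proximal maps (cf.\ \cite{Rockafellar}), and the second is essentially the starting inequality of \cite{Cabot,SFPP}. Obtaining a uniform decrease of a distance from compactness is in the spirit of \cite{OY,YO}, although the distance in the quasi-shrinking property is to the lower-level solution set. The last step, in which the iterates enter a neighborhood and cannot leave it, is familiar from subgradient methods \cite[Ch.~2]{Shor}. What we add is the inequality above and its reduction to a compact set.

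Sec.~\ref{sec:example} gives an example of what a complete proof has to cover, and Sec.~\ref{sec:NEP} fixes the setting. The results are stated in Sec.~\ref{sec:selection}, and Sec.~\ref{sec:conclusions} concludes. The whole convergence proof is contained in Appendices~\ref{app:prop} and~\ref{app:thm}.

\section{Motivating Example: A Game with Unbounded Level Sets}\label{sec:example}

Consider three players with scalar strategies and
\[
\cQ=\R^3,\qquad f_1(\bx)=x_1x_2,\qquad f_2(\bx)=-x_1x_2,\qquad f_3(\bx)=0,\qquad \phi(\bx)=x_1+x_3^2 .
\]
The players' partial gradients form the monotone map $\bx\mapsto(x_2,-x_1,0)$. The equilibria are the points of the $x_3$-axis, on which $\phi$ has bounded level sets, as required in \cite[Th.~21]{SFPP}. However, the equilibrium set is unbounded and $\phi$ is unbounded below on $\cQ$.

In Case~2 of \cite[App.~E]{SFPP}, a subsequence of iterates is inferred to be bounded because it lies in a level set of $\phi$ on $\cQ$. The example shows that such a level set can be unbounded under the stated hypotheses. The proof below uses only the stated hypothesis, which concerns level sets on $\SOL$.

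\section{Nash Equilibrium Problems}\label{sec:NEP}

We work under the following two assumptions, both of which are hypotheses of \cite[Th.~21]{SFPP}. Differentiability on $\cQ$ means differentiability on an open set containing $\cQ$, and $\|\cdot\|$ is the Euclidean norm.

\begin{assumption}[Monotone NEP]\label{as:game}
Each $\cQ_i$ is nonempty, closed, and convex. Each $f_i$ is continuously differentiable on $\cQ$ and convex in $\bx_i$. The map $\bF\triangleq(\nabla_{\bx_i}f_i)_{i=1}^I$ is monotone, that is, $(\bx-\bx')^T(\bF(\bx)-\bF(\bx'))\ge0$ for all $\bx,\bx'\in\cQ$.
\end{assumption}

\begin{assumption}[Selection problem]\label{as:phi}
The set $\SOL$ is nonempty. The function $\phi$ is convex and continuously differentiable on $\cQ$, and $\{\bx\in\SOL:\phi(\bx)\le a\}$ is bounded for every $a\in\R$.
\end{assumption}

\subsection{Connection to variational inequalities}

For $\bH:\cQ\to\R^m$, a solution of VI$(\cQ,\bH)$ is a point $\bx\in\cQ$ such that $(\bu-\bx)^T\bH(\bx)\ge0$ for all $\bu\in\cQ$. We use two textbook facts, valid for nonempty, closed, and convex sets $\cQ_i$.
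\begin{description}
\item[(F1)] If each cost $g_i$ is continuously differentiable on $\cQ$ and convex in $\bx_i$, then the NEs of $\langle\cQ,(g_i)_{i=1}^I\rangle$ are the solutions of VI$(\cQ,(\nabla_{\bx_i}g_i)_{i=1}^I)$ \cite[Prop.~1.4.2]{FP}.
\item[(F2)] If $\bH$ is continuous and $\bx\mapsto\bH(\bx)-\tau\bx$ is monotone on $\cQ$ for some $\tau>0$, then VI$(\cQ,\bH)$ has exactly one solution \cite[Th.~2.3.3(b)]{FP}.
\end{description}
By (F1), $\SOL$ is the solution set of VI$(\cQ,\bF)$, and it is closed because $\bF$ is continuous. Assumption~\ref{as:phi} then implies that the solution set $\cS$ of \eqref{eq:selection} is nonempty and compact. We denote the optimal value of \eqref{eq:selection} by $\phi^\star$ and put
\[
d(\by)\triangleq\min_{\bp\in\cS}\|\by-\bp\|,\qquad \by\in\R^m .
\]

\subsection{The regularized games}\label{sec:regularized}

Fix $\tau>0$. For $\eps\ge0$ and $\by\in\R^m$, let $\cG_{\tau,\eps,\by}$ be the game on $\cQ$ in which player $i$ has cost
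\[
f_i(\bx)+\eps\,\phi(\bx)+\frac{\tau}{2}\,\|\bx_i-\by_i\|^2 .
\]
The map $\bF+\eps\nabla\phi$ is monotone, since $\phi$ is convex. By (F1) and (F2), the game $\cG_{\tau,\eps,\by}$ has a unique NE, which we call $\bT_\eps(\by)$. It is the only $\bx\in\cQ$ satisfying
\begin{equation}\label{eq:VI}
(\bu-\bx)^T\bigl(\bF(\bx)+\eps\nabla\phi(\bx)+\tau(\bx-\by)\bigr)\ge0,\qquad\forall\bu\in\cQ .
\end{equation}

\section{Equilibrium Selection for Monotone NEPs}\label{sec:selection}

\subsection{A one-step estimate}

Fix a radius $r$. For small $\eps$, the map $\bT_\eps$ keeps the points within distance $r$ of $\cS$ inside that neighborhood, and it brings every other point closer to $\cS$ by at least a fixed multiple of $\eps$.

\begin{proposition}\label{prop:step}
Under Assumptions~\ref{as:game} and~\ref{as:phi}, for every $r>0$ there exists $c>0$ such that
\begin{equation}\label{eq:step}
d(\bT_\eps(\by))\le\max\{d(\by),r\}-c\,\eps,\qquad\forall\by\in\R^m,\quad\forall\eps\in(0,c].
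\end{equation}
\end{proposition}
\begin{proof}
Given in Appendix~\ref{app:prop}.
\end{proof}

\subsection{The algorithm and its convergence}

The method \cite[Alg.~4]{SFPP} uses the equilibrium of each regularized game as the center of the next one. We omit its stopping test and study the infinite sequence.

\begin{center}
\begin{minipage}{0.9\textwidth}
\hrule\smallskip
\textbf{Algorithm 1: Proximal-Tikhonov Regularization Algorithm \cite{SFPP}}
\par\smallskip\hrule\smallskip
\textbf{Data:} a constant $\tau>0$ and positive weights $\{\eps^{(n)}\}_{n\ge0}$.\\
\texttt{(S.0):} Pick a starting profile $\bx^{(0)}\in\cQ$.\\
\texttt{(S.1):} For $n=0,1,\ldots$, compute $\bx^{(n+1)}=\bT_{\eps^{(n)}}(\bx^{(n)})$, the NE of $\cG_{\tau,\eps^{(n)},\bx^{(n)}}$.
\par\smallskip\hrule
\end{minipage}
\end{center}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:game} and~\ref{as:phi} hold. Take any $\tau>0$ and any weights $\eps^{(n)}>0$ with $\eps^{(n)}\to0$ and $\sum_n\eps^{(n)}=\infty$. Then Algorithm~1 is well defined and $d(\bx^{(n)})\to0$. In particular, $\{\bx^{(n)}\}$ is bounded and all its limit points solve \eqref{eq:selection}.
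\end{theorem}
\begin{proof}
Given in Appendix~\ref{app:thm}.
\end{proof}

In practice each regularized game is solved only approximately. The margin $c\,\eps$ in \eqref{eq:step} absorbs the resulting errors.

\begin{corollary}\label{cor:inexact}
In the setting of Theorem~\ref{thm:main}, $d(\bx^{(n)})\to0$ for every sequence in $\R^m$ such that $\|\bx^{(n+1)}-\bT_{\eps^{(n)}}(\bx^{(n)})\|/\eps^{(n)}\to0$.
\end{corollary}
\begin{proof}
Given in Appendix~\ref{app:thm}.
\end{proof}

\begin{remark}[On the hypotheses]
Theorem~\ref{thm:main} contains \cite[Th.~21]{SFPP}. That statement assumes in addition that $\eps^{(n)}\downarrow0$, that $\nabla\phi$ is Lipschitz continuous, and that $\tau$ is large enough to make the regularized games $P_{\boldsymbol\Upsilon}$ NEPs, a diagonal dominance condition. The last two requirements allow each regularized game to be solved by asynchronous best responses \cite[Th.~10]{SFPP}. They play no role in the convergence of $\{\bx^{(n)}\}$.
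\end{remark}

\begin{remark}[On complex NEPs]
Complex $a\times b$ matrices with the inner product $\operatorname{Re}\operatorname{tr}(\mathbf A^H\mathbf B)$ form a real Euclidean space of dimension $2ab$. In this space the gradient of a real-valued function is twice its conjugate gradient $\nabla_{\mathbf Z^*}$. The factor two does not affect monotonicity, so the results above also apply to the complex monotone NEPs of \cite[Sec.~5]{SFPP}, with the Frobenius norm.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have derived the equilibrium selection theorem of \cite{SFPP} from the one-step estimate \eqref{eq:step}. Compactness proves the estimate near the optimal set, and nonexpansiveness extends it to the whole space. As a result, there is no need to classify the iterations or to bound them in advance, and unbounded games and inexact steps are handled by the same argument.

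\appendix
\section*{Appendix}

\section{Proof of Proposition \ref{prop:step}}\label{app:prop}

Dividing all the $f_i$ and $\phi$ by $\tau$, we may assume that $\tau=1$; this changes neither $\cS$ nor $\bT_\eps$. We first record two standard consequences of \eqref{eq:VI}.

\begin{lemma}\label{lem:basic}
Let $\bx=\bT_\eps(\by)$ and $\bx'=\bT_{\eps'}(\by')$, where $\eps,\eps'\ge0$ and $\by,\by'\in\R^m$. Then
\begin{gather}
\|\bx-\bx'\|\le\|\by-\by'\|+|\eps-\eps'|\,\|\nabla\phi(\bx')\|,\label{eq:nonexp}\\
\|\bx-\by\|^2+2\eps\,(\phi(\bx)-\phi^\star)\le d(\by)^2-d(\bx)^2.\label{eq:descent}
\end{gather}
\end{lemma}

\begin{proof}
Add \eqref{eq:VI} for $\bx$, with $\bu=\bx'$, to \eqref{eq:VI} for $\bx'$, with $\bu=\bx$. By the monotonicity of $\bF+\eps\nabla\phi$,
\[
\|\bx-\bx'\|^2\le(\bx-\bx')^T\bigl(\by-\by'+(\eps'-\eps)\nabla\phi(\bx')\bigr),
\]
and the Cauchy--Schwarz inequality gives \eqref{eq:nonexp}.

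Next, let $\bp\in\cS$ be nearest to $\by$. Since $\bF$ is monotone and $\bp$ is a NE, we have $(\bx-\bp)^T\bF(\bx)\ge(\bx-\bp)^T\bF(\bp)\ge0$. By convexity, $(\bx-\bp)^T\nabla\phi(\bx)\ge\phi(\bx)-\phi^\star$. Hence \eqref{eq:VI} with $\bu=\bp$ yields
\[
2\eps\,(\phi(\bx)-\phi^\star)\le2(\bx-\bp)^T(\by-\bx)=\|\by-\bp\|^2-\|\bx-\bp\|^2-\|\bx-\by\|^2 .
\]
This gives \eqref{eq:descent}, because $\|\by-\bp\|=d(\by)$ and $\|\bx-\bp\|\ge d(\bx)$.
\end{proof}

Now fix $r>0$ and consider the compact set $\cB\triangleq\{\by\in\R^m:d(\by)\le r\}$.

\medskip
\noindent\emph{Step 1: There exists $c>0$ such that $d(\bT_\eps(\by))\le r-c\,\eps$ for all $\by\in\cB$ and $\eps\in(0,c]$.}

\smallskip
\noindent Otherwise $c=1/k$ fails for every integer $k\ge1$. Thus there are $\by^{k}\in\cB$ and $\eps_k\in(0,1/k]$ such that $\bx^{k}\triangleq\bT_{\eps_k}(\by^{k})$ satisfies $d(\bx^{k})>r-\eps_k/k$. By \eqref{eq:descent} and the inequality $r^2-t^2\le2r(r-t)$,
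\begin{equation}\label{eq:limit}
\|\bx^{k}-\by^{k}\|^2+2\eps_k\,(\phi(\bx^{k})-\phi^\star)\le r^2-d(\bx^{k})^2\le\frac{2r\,\eps_k}{k}.
\end{equation}
Pass to a subsequence with $\by^{k}\to\bar\by$. By \eqref{eq:nonexp} with $(\eps',\by')=(0,\bar\by)$, we have $\bx^{k}\to\bar\bx\triangleq\bT_0(\bar\by)$.

Letting $k\to\infty$ in \eqref{eq:limit} gives $\bar\bx=\bar\by$. So \eqref{eq:VI} with $\eps=0$ says that $\bar\bx$ solves VI$(\cQ,\bF)$, that is, $\bar\bx\in\SOL$. Dropping the first term of \eqref{eq:limit}, dividing by $2\eps_k$, and letting $k\to\infty$ gives $\phi(\bar\bx)\le\phi^\star$. Therefore $\bar\bx\in\cS$, which contradicts $d(\bar\bx)=\lim_k d(\bx^{k})\ge r$.

\medskip
\noindent\emph{Step 2: The same $c$ satisfies \eqref{eq:step}.}

\smallskip
\noindent Given $\by\in\R^m$, move from $\by$ toward a nearest point of $\cS$ by the distance $\max\{d(\by),r\}-r$. The point $\bz$ so reached lies in $\cB$. For $\eps\in(0,c]$, the triangle inequality, \eqref{eq:nonexp} with $\eps'=\eps$, and Step~1 give
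\[
d(\bT_\eps(\by))\le\|\bT_\eps(\by)-\bT_\eps(\bz)\|+d(\bT_\eps(\bz))\le\|\by-\bz\|+r-c\,\eps=\max\{d(\by),r\}-c\,\eps ,
\]
as claimed.\hfill$\square$

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:inexact}}\label{app:thm}

The iterates are well defined by Sec.~\ref{sec:regularized}. Fix $r>0$ and take $c$ from Proposition~\ref{prop:step}. Since $\eps^{(n)}\to0$, there is an $N$ such that
\begin{equation}\label{eq:recursion}
d(\bx^{(n+1)})\le\max\{d(\bx^{(n)}),r\}-c\,\eps^{(n)},\qquad\forall n\ge N .
\end{equation}
If $d(\bx^{(n)})>r$ held for all $n\ge N$, then summing \eqref{eq:recursion} would give $c\sum_{n\ge N}\eps^{(n)}\le d(\bx^{(N)})$, contrary to $\sum_n\eps^{(n)}=\infty$. Hence $d(\bx^{(n)})\le r$ for some $n\ge N$, and then by \eqref{eq:recursion} for all later $n$. As $r$ is arbitrary, $d(\bx^{(n)})\to0$. Since $\cS$ is compact, the sequence is bounded and its limit points lie in $\cS$. This proves the theorem.

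In the corollary, the error at step $n$ is eventually at most $c\,\eps^{(n)}/2$. Thus \eqref{eq:recursion} holds for large $n$ with $c/2$ in place of $c$, and the same argument applies.\hfill$\square$

\end{document}
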